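\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\range}{\operatorname{Range}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\ml}{\mathbf{L}}
\newcommand{\ms}{\mathbf{S}}
\newcommand{\mmu}{\mathbf{U}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vd}{\bm{d}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vu}{\bm{u}}
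\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vbeta}{\bm{\beta}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\of}{\bar{\vf}}
\newcommand{\os}{\bar{\vs}}
\newcommand{\tQ}{\widetilde{Q}}

\begin{document}
\title{Lazy Nested Dissection:\\ A Short Proof of Nearly-Linear Time Planar Min-Cost Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a minimum-cost flow in a planar graph, with integer data of magnitude at most $M$, can be computed in $\otilde(n\log M)$ expected time. This theorem is due to Dong, Gao, Goranci, Lee, Peng, Sachdeva and Ye [SODA'22]. They run an interior point method (IPM) on a separator tree, find the coordinates that have changed by random sketching, and batch the resulting updates on a dyadic schedule.

We replace the sketches and the schedule by one rule: each node of the tree holds its share of the update in a buffer, and passes it to its children when its energy reaches a fixed threshold. The running time then follows from Pythagoras and Cauchy--Schwarz. Planar duality removes the need for a separate flow projection, and the IPM is analyzed from scratch. Beyond textbook facts, we use only the planar separator theorem and approximate Gaussian elimination for Laplacians.
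\end{abstract}

\tableofcontents

\section{Introduction}

In the minimum-cost flow problem we are given a directed graph with vertex demands $\vd$, edge capacities $\vu\ge\vzero$ and edge costs $\vc$. We seek a flow $\vzero\le\vf\le\vu$ that has net inflow $d_i$ at each vertex $i$ and minimizes $\vc^\top\vf$. Planar graphs are among the few rich classes on which the problem is known to be solvable within polylogarithmic factors of linear time. This was shown by Dong, Gao, Goranci, Lee, Peng, Sachdeva and Ye \cite{DGG22}, through a long construction with several layers of data structures. We give a much shorter proof.

\begin{theorem}[Main result]\label{thm:main}
There is a randomized algorithm that takes a directed planar graph on $n$ vertices, with integer demands, capacities and costs of absolute value at most $M\ge2$, and returns a minimum-cost flow meeting the demands or reports that none exists. Its answer is always correct, and its expected running time is $\otilde(n\log M)$.\footnote{Here $\otilde$ hides factors polylogarithmic in the size of the graph, and no factors depending on $M$. As in \cite{DGG22}, the input has $O(n)$ edges; for a multigraph with $m$ edges, replace $n$ by $n+m$.}
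\end{theorem}

We use planarity twice, for separators and for duality. Because of the second use, our argument does not give the corollary of \cite{DGG22} on general separable graphs.

\subsection{Previous work}

\paragraph{Min-cost flow on planar graphs.}
Before \cite{DGG22}, the best bound was the $\otilde(n^{3/2}\log M)$ of Daitch and Spielman \cite{DS08}, which holds for all sparse graphs. The algorithm of \cite{DGG22} combines a robust IPM \cite{CLS21,DLY21} with nested dissection \cite{LRT79} and recursively sparsified Schur complements \cite{MP13,GHP18}. It is the closest work to ours, and we keep this overall plan. Its data structures were streamlined and adapted to separable linear programs in \cite{DGL24}, and applied to graphs of small treewidth in \cite{DY23}. Both works still locate changed coordinates by sampling. We know of no earlier proof of Theorem~\ref{thm:main} that avoids this machinery.

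\paragraph{Min-cost flow on general graphs.}
Chen et al.\ \cite{CKL22} achieved $m^{1+o(1)}$ time on all graphs. Simpler algorithms have followed, for min-cost flow \cite{BCK24,KMPS26} and for maximum flow \cite{LW26}. Their overhead is more than polylogarithmic, so they do not imply Theorem~\ref{thm:main}.

\subsection{Challenges}

An IPM takes about $\sqrt m$ steps to halve the duality gap, so a step may cost only about $\sqrt m$. Yet a step can change the flow and the slack on every edge. Steps must therefore be applied implicitly, which raises two difficulties.

\paragraph{Challenges in finding the changes.}
The next step depends on coordinate-wise approximations of the solution, and these must be refreshed when they go stale. Refreshing one edge rebuilds a root-to-leaf path of the separator tree, at cost about $\sqrt m$, and there are about $m$ refreshes. So stale edges must be both detected and batched. In \cite{DGG22}, detection uses Johnson--Lindenstrauss sketches of an implicit ``tree operator'', kept at logarithmically many time scales.

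\paragraph{Challenges in staying feasible.}
Steps are computed from approximate Schur complements, but must preserve the linear constraints exactly. This is automatic for slacks, which are given by vertex potentials. For flows, \cite{DGG22} builds a second projection with its own energy analysis.

\subsection{Our approaches}

\paragraph{Technique 1: Potentials on both sides.}
Circulations in a plane graph are differences of face potentials \cite{Has81,KNK93}. We decompose the graph and its dual with a single separator tree, and describe a step by potentials on vertices and faces. Every choice of potentials preserves both sets of linear constraints exactly. The same representation rounds the final flow.

\paragraph{Technique 2: Buffers with an energy threshold.}
A step enters the tree at the root and is extended downwards by back-substitution. A node postpones this work until the energy of its accumulated input reaches $\delta^2$. It then \emph{flushes}: it passes the input to its children and rebuilds itself. Since every pending update has small energy, no edge is very stale, and there is nothing to detect. Since only flushed nodes are rebuilt, there is nothing to schedule.

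Energy splits additively between children. We deduce that the flush counts $N_H$ of the nodes $H$ over $T$ steps satisfy $\sum_H N_H^2=\otilde(T^2)$. The costs $k_H$ of single flushes satisfy $\sum_H k_H^2=\otilde(m)$. The total cost is therefore $\sum_H N_Hk_H=\otilde(T\sqrt m)$.

Flushing full buffers down a tree is a classical device \cite{Arg03}, and the $\ell_1$-IPMs of \cite{CKL22,BCK24} also refresh a coordinate when its accumulated change passes a threshold. To our knowledge, the energy threshold on a separator tree and its $\ell_2$ amortization are new.

\paragraph{Technique 3: A one-sided potential.}
We measure progress by a form of the self-regular potential of Peng, Roos and Terlaky \cite{PRT02}. It lets us halve the path parameter at once, and start from an explicit point. One application of the mean value theorem handles both the staleness and the second-order error of a step.

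\section{Overview}\label{sec:overview}

This section analyzes the IPM, states the one data structure we need, and deduces Theorem~\ref{thm:main}. The data structure is built in Sections~\ref{sec:nd} and~\ref{sec:lazy}.

From now on $G=(V,E)$ is a connected plane multigraph with $m\ge2$ directed edges, and with no loops or bridges. Section~\ref{sec:mainproof} reduces the input to such a graph. Let $\mb$ and $\mb_*$ be the incidence matrices of $G$ and of its dual $G^*$, so that
$(\mb\vy)_e=y_{\mathrm{head}(e)}-y_{\mathrm{tail}(e)}$ and $(\mb_*\vz)_e=z_{\mathrm{left}(e)}-z_{\mathrm{right}(e)}$.
Planar duality says that
\begin{equation}\label{eq:duality}
\range(\mb_*)=\operatorname{Kernel}(\mb^\top)=\range(\mb)^\perp .
\end{equation}
Norms without a subscript are Euclidean.

\subsection{Robust interior point method}\label{sec:ipm}

The IPM maintains a pair $(\vf,\vs)$ of positive vectors in $\R^E$, a flow and a scaled slack. Let $\lambda=\lceil\log_2(24m)\rceil$ and
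\[
\Psi(\vf,\vs)=\sum_{e\in E}\psi(f_es_e),\qquad\text{where}\quad \psi(w)=w+\frac{w^{-\lambda}}{\lambda}.
\]
Steps are computed from a positive \emph{reference pair} $(\of,\os)$. It determines
\[
\bar w_e=\bar f_e\bar s_e,\qquad a_e=\sqrt{\bar s_e/\bar f_e},\qquad v_e=\bar w_e^{-\lambda-1/2}-\bar w_e^{1/2}.
\]
The \emph{scaled coordinates} of a change $(\Delta\vf,\Delta\vs)$ are $p_e=a_e\Delta f_e$ and $q_e=\Delta s_e/a_e$. Thus
\begin{equation}\label{eq:relative}
\Delta f_e/\bar f_e=p_e/\sqrt{\bar w_e},\qquad \Delta s_e/\bar s_e=q_e/\sqrt{\bar w_e}.
\end{equation}
Call $(\vf,\vs)$ \emph{close} if all ratios $f_e/\bar f_e$ and $s_e/\bar s_e$ lie in $1\pm\frac1{1000\lambda}$.

\begin{lemma}[Potential]\label{lem:potential}
Let $(\vf,\vs)$ be a positive pair.
\begin{enumerate}[(a)]
\item If $\Psi(\vf,\vs)\le24m$, then $f_es_e\ge1/4$ for every $e$.
\item If $(\vf,\vs)$ is close and $\norm{\vv}^2\le4m$, then $\Psi(\vf,\vs)\le12m$.
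\item If $(\vf,\vs)$ and $(\vf+\Delta\vf,\vs+\Delta\vs)$ are close and $\norm{\vv}^2\ge m$, then
\[
\Psi(\vf+\Delta\vf,\vs+\Delta\vs)-\Psi(\vf,\vs)\le-\vv^\top(\vp+\vq)+\tfrac1{100}\norm{\vv}\,(\norm{\vp}+\norm{\vq}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $(f_es_e)^{-\lambda}\le24m\lambda\le4^\lambda$. For the other parts we use two observations. First, for a close pair, a product of at most $2\lambda+1$ of the ratios above or their inverses lies in $1\pm\frac1{300}$. Second, one of the numbers $\bar w_e^{1/2}$ and $\bar w_e^{-\lambda-1/2}$ is at most $1$, so the other is at most $|v_e|+1$.

(b) Treating $\bar w_e\ge1$ and $\bar w_e<1$ separately gives $\psi(\bar w_e)\le1+(|v_e|+1)^2\le2v_e^2+3$. Hence $\Psi(\of,\os)\le11m$, and $\Psi(\vf,\vs)\le(1+\frac1{300})\,11m\le12m$.

(c) By the mean value theorem, the left side equals $\nabla\Psi(\vf',\vs')^\top(\Delta\vf,\Delta\vs)$ for some $(\vf',\vs')$ on the segment between the two pairs. This point is close too. The term for $\Delta f_e$ is
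\[
\bigl(s_e'-(f_e')^{-\lambda-1}(s_e')^{-\lambda}\bigr)\Delta f_e
=\Bigl(\frac{s_e'}{\bar s_e}\,\bar w_e^{1/2}-\Bigl(\frac{\bar f_e}{f_e'}\Bigr)^{\lambda+1}\Bigl(\frac{\bar s_e}{s_e'}\Bigr)^{\lambda}\bar w_e^{-\lambda-1/2}\Bigr)p_e .
\]
The coefficient of $p_e$ differs from $-v_e$ by at most $(|v_e|+2)/300$. These errors form a vector of norm at most $(\norm{\vv}+2\sqrt m)/300\le\norm{\vv}/100$. The same holds for the coefficients of $\vq$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Implicit steps}

The next theorem provides steps of the kind that Lemma~\ref{lem:potential}(c) asks for, in $\otilde(\sqrt m)$ amortized time. Let $\eta=1+\lceil\log_{3/2}m\rceil$.

\begin{theorem}[Step maintenance]\label{thm:ds}
Let $\delta>0$ and $T\le m^{O(1)}$. There is a randomized data structure that is initialized with a positive pair, stores a current pair $(\vf,\vs)$ implicitly and a reference pair explicitly, and supports the following procedures.
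\begin{itemize}
\item \textsc{Norm}: Return, in constant time, a number $\sigma$ with $\norm{\vv}\le\sigma\le2\norm{\vv}$.
\item \textsc{Step} (for $\vv\ne\vzero$): Add to $(\vf,\vs)$ a change in $\range(\mb_*)\times\range(\mb)$ whose scaled coordinates satisfy
\[
\norm{\vp},\norm{\vq}\le2\delta\qquad\text{and}\qquad\vv^\top(\vp+\vq)\ge\delta\norm{\vv}/8 .
\]
Then update the reference pair.
\item \textsc{Exact}: Output $(\vf,\vs)$ and stop.
\end{itemize}
Between calls,
\begin{enumerate}[(i)]
\item each $(\bar f_e,\bar s_e)$ is the present value or a past value of $(f_e,s_e)$, and
\item each scaled coordinate of $(\vf-\of,\vs-\os)$ is at most $2\delta\eta$ in absolute value.
\end{enumerate}
With probability at least $1/2$, these guarantees hold for up to $T$ steps, as long as the current pair stays positive, and the total time is $\otilde(m+T\sqrt m)$.
\end{theorem}

\subsection{Main proof}\label{sec:mainproof}

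We first combine the two statements above into one phase of the IPM.

\begin{lemma}[Centering]\label{lem:centering}
Given a positive pair with $\Psi(\vf,\vs)\le24m$, we can find in $\otilde(m)$ expected time a positive pair $\vf'\in\vf+\range(\mb_*)$, $\vs'\in\vs+\range(\mb)$ with $\Psi(\vf',\vs')\le12m$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:ds} with $\delta=1/(8000\lambda\eta)$ and $T=\lceil288\sqrt m/\delta\rceil=\otilde(\sqrt m)$. Call \textsc{Step} as long as $\sigma^2\ge4m$, and then call \textsc{Exact}. Suppose first that the data structure succeeds.

We claim that every step keeps the pair positive and lowers $\Psi$ by at least $\delta\sqrt m/12$. If all steps so far have done so, then (i) and Lemma~\ref{lem:potential}(a) give $\bar w_e\ge1/4$ for all $e$. By (ii) and \eqref{eq:relative}, the current pair and the pair after the next step differ from the present reference pair by relative error at most $2(2\delta\eta+2\delta)\le1/(1000\lambda)$. So both are close, and in particular positive. A step is taken only if $\norm{\vv}^2\ge\sigma^2/4\ge m$. By Lemma~\ref{lem:potential}(c), it changes $\Psi$ by at most
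\[
-\delta\norm{\vv}/8+4\delta\norm{\vv}/100\le-\delta\sqrt m/12,
\]
which proves the claim. Since $\Psi>0$, the loop ends within $T$ steps. At that point the pair is close and $\norm{\vv}^2\le\sigma^2<4m$, so Lemma~\ref{lem:potential}(b) applies. The time used is $\otilde(m)$.

To handle failure, abort a run that exceeds this time bound or attempts an undefined operation. Check the output directly in $\otilde(m)$ time, using spanning trees of $G^*$ and $G$ for the two range conditions. Repeat until a run passes. The expected number of runs is at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the components of the input separately. So assume that it is connected, has $m_0\ge1$ edges, and has demands summing to zero, as is necessary for feasibility. Compute a plane embedding in linear time.

\emph{Removing capacities.} We use the textbook subdivision \cite{AMO93} together with penalty edges. Let $\Gamma=2m_0M^2$. Replace each edge $e=(i,j)$ by a new vertex $\nu$ and four uncapacitated edges
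\[
i\to\nu,\quad \nu\to i,\quad j\to\nu,\quad\nu\to j\qquad\text{of costs}\qquad \Gamma+c_e,\quad\Gamma-c_e,\quad\Gamma,\quad\Gamma .
\]
Give $\nu$ demand $u_e$, and lower the demand of $j$ by $u_e$. The result is a connected plane multigraph $G$ with $m=4m_0$ edges and no loops or bridges. Denote its demands by $\vd'$ and its costs by $\vc'$, and consider the program
\begin{equation}\label{eq:lp}
\min\{\vc'^{\top}\vf:\ \mb^\top\vf=\vd',\ \vf\ge\vzero\}.
\end{equation}
For feasible $\vf$, put $g_e=f_{i\nu}-f_{\nu i}$ and $h_e=f_{\nu i}+f_{\nu j}$. Conservation at $\nu$ gives $f_{\nu j}-f_{j\nu}=g_e-u_e$. Hence $\vg$ meets the original demands, $-\vh\le\vg\le\vu+\vh$, and
\[
\vc'^{\top}\vf=\Gamma\norm{\vu}_1+\vc^\top\vg+2\Gamma\norm{\vh}_1 .
\]
The solutions with $\vh=\vzero$ correspond exactly to the feasible flows $\vg$ of the input, and cost at most $\Gamma\norm{\vu}_1+m_0M^2$. An integral solution with $\vh\ne\vzero$ costs at least $\Gamma\norm{\vu}_1-m_0M^2+(2\Gamma-M)$, which is more. So an integral optimum of \eqref{eq:lp} either yields a minimum-cost flow $\vg$ or shows that the input is infeasible.

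\emph{Initial point.} Let $K=\norm{\vd'}_1+1$. Every edge of $G$ has an antiparallel twin. We may therefore route $\vd'$ along a spanning tree by a nonnegative flow, and then add $K$ on every edge. This gives an integral feasible $\vf^0$ with entries in $[K,2K]$. The entries of $\vc'$ lie in $[\Gamma/2,3\Gamma/2]$. Put $\vf=\vf^0$, $t=K\Gamma/2$ and $\vs=\vc'/t$. Then every $f_es_e$ lies in $[1,6]$, so the following invariant holds:
\[
\vf,\vs>\vzero,\qquad\mb^\top\vf=\vd',\qquad t\vs\in\vc'+\range(\mb),\qquad\Psi(\vf,\vs)\le12m .
\]

\emph{Phases.} In each phase we halve $t$, double $\vs$, and apply Lemma~\ref{lem:centering}. Since $\psi(2w)\le2\psi(w)$, the lemma is applicable, and it restores the invariant. After $O(\log(mM))$ phases we have $t\le1/(24m)$, and hence $t\,\vs^\top\vf\le t\,\Psi(\vf,\vs)\le1/2$.

\emph{Rounding.} Write $t\vs=\vc'-\mb\vy$. Every feasible $\vf'$ satisfies
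\begin{equation}\label{eq:gap}
\vc'^\top\vf'=\vd'^\top\vy+t\,\vs^\top\vf'\ge\vd'^\top\vy .
\end{equation}
By \eqref{eq:duality}, a traversal of $G^*$ finds $\vz$ with $\vf=\vf^0+\mb_*\vz$. Pick $\theta$ uniformly in $[0,1)$ and let
\[
\hat\vf=\vf^0+\mb_*\lfloor\vz+\theta\bm 1\rfloor .
\]
This flow is integral and meets the demands. It is nonnegative because $|\hat f_e-f_e|<1$, and its expectation is $\vf$. By Markov's inequality, $t\,\vs^\top\hat\vf<1$ with probability at least $1/2$. We resample $\theta$ until this holds. By \eqref{eq:gap}, the cost of $\hat\vf$ then exceeds the optimum of \eqref{eq:lp} by less than $1$. That optimum is an integer, by integrality of network flows, so $\hat\vf$ is optimal.

The expected time is $O(\log(mM))\cdot\otilde(m)$, which sums to $\otilde(n\log M)$ over the components.
\end{proof}

\section{Preliminaries}

\paragraph{Model and notation.}
We count arithmetic operations on real numbers, including square roots, at unit cost. Like \cite{DGG22}, we do not track bit lengths. Floors occur only in the final rounding, where binary search computes them in $O(\log(mM))$ time each. We write $\vx|_C$ for the restriction of $\vx$ to $C$, and pad matrices and vectors with zeros where needed.

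\paragraph{Cited results.}
We use the following two theorems.

\begin{theorem}[Planar separators \cite{LT79}]\label{thm:lt}
Given a planar graph on $N$ vertices with nonnegative vertex weights, one can partition its vertices in $O(N)$ time into sets $A_1,A_2,C$ such that no edge joins $A_1$ to $A_2$, each $A_i$ has at most $2/3$ of the total weight, and $|C|\le\sqrt{8N}$.
\end{theorem}

\begin{theorem}[Approximate partial Cholesky factorization {\cite[Section~5]{DKP17}}]\label{thm:chol}
Let $\ml$ be the Laplacian of a positively weighted graph on vertex set $F\sqcup C$, with $N$ vertices and edges in total, in which every component meets $C$. Let $0<\eps,\gamma\le1/2$. There is an algorithm that, with probability at least $1-\gamma$, runs in time $N\eps^{-2}\log^{O(1)}(N/\gamma)$ and returns
\begin{itemize}
\item a sparse matrix $\mmu\in\R^{F\times(F\cup C)}$ whose block $\mmu_{F,F}$ is invertible and triangular up to reordering, and
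\item a Laplacian $\ms$ on $C$ with $O(|C|\eps^{-2}\log(N/\gamma))$ edges,
\end{itemize}
such that $e^{-\eps}\ml\preceq\mmu^\top\mmu+\ms\preceq e^{\eps}\ml$.
\end{theorem}

This is the procedure \textsc{ApxPartialCholesky}, which builds on \cite{KS16} and is restated in \cite[Section~3.3]{LZ18}. It is part of the work that supplies the approximate Schur complements in \cite{DGG22}. The references treat connected graphs and keep the diagonal factor separate from $\mmu$. We apply their result to each component; a component contained in $C$ is simply sparsified \cite{SS11}. The number of nonzeros of $\mmu$ is bounded by the running time. We always take $\eps=1/(200\eta)$ and $\gamma=1/(2m(T+1))$.

\section{Nested dissection and approximate Schur complements}\label{sec:nd}

In this section we fix the reference pair, and compress each part of the graph to a sparse quadratic form on its boundary.

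\subsection{Separator tree}

A \emph{site} is a vertex or a face of $G$. Each edge \emph{touches} four sites: its two endpoints and its two sides. Fix one vertex and one face, and call them the \emph{pins}. A \emph{region} is a nonempty set $H\subseteq E$. Its \emph{graph} consists of the edges of $H$ and their duals, on the sites touched by $H$. Its \emph{boundary} $\partial H$ consists of those sites touched by $H$ that are pins or are also touched by an edge outside $H$.

We record two facts. First, every component of the graph of $H$ meets $\partial H$. Indeed, a component that no outside edge touches is all of $G$ or all of $G^*$, and so contains a pin. Second, as $G$ has no loops or bridges, every site is touched by at least two edges. So the boundary of a single edge consists of all four of its sites.

A \emph{separator tree} is a binary tree of regions in which the root is $E$, the leaves are the single edges, and each internal node $H$ is partitioned by its children $D_1,D_2$. For an internal node let $X_H=\partial D_1\cup\partial D_2$, and for a leaf let $X_H=\partial H$. Put $k_H=|X_H|$.

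\begin{lemma}[Separator tree]\label{lem:tree}
In $O(m\log m)$ time we can build a separator tree with at most $\eta$ levels and $\sum_Hk_H^2=O(m\eta^3)$.
\end{lemma}

\begin{proof}
Let $|H|\ge2$, and form the bipartite graph that joins each edge of $H$ to its four sites. It has at most $5|H|$ nodes. It is planar: draw $G$ and $G^*$ together and put a node at each crossing. Apply Theorem~\ref{thm:lt} with weight $1$ on the edges of $H$ and weight $0$ on sites. Put $H\cap A_i$ into $D_i$, and distribute $H\cap C$ so that both parts have size at most $\frac23|H|$. This is possible since $2\lfloor\frac23|H|\rfloor\ge|H|$.

Let $Z_H$ be the set of sites touched by both parts. Each such site lies in $C$ or is touched by an edge in $C$, so $|Z_H|\le4|C|=O(\sqrt{|H|})$. Recursing gives at most $\eta$ levels, each built in $O(m)$ time.

The set $\partial D_i$ consists of the sites of $\partial H\cup Z_H$ touched by $D_i$. Hence $X_H=\partial H\cup Z_H$ and, as in \cite[Appendix]{DGG22},
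\[
|\partial D_1|+|\partial D_2|\le|\partial H|+2|Z_H| .
\]
Let $\ell_i$ be the Euclidean norm of the vector $(|\partial H|)_H$ over the nodes at depth $i$. These nodes are disjoint, so $\sum|Z_H|^2=O(m)$ over them. The triangle inequality gives $\ell_{i+1}\le\ell_i+O(\sqrt m)$, and $\ell_0=2$. So $\ell_i=O(\eta\sqrt m)$. Since $k_H\le|\partial H|+|Z_H|$ at internal nodes, each level contributes $O(\eta^2m)$ to the sum.
\end{proof}

\subsection{Recursive summaries on the separator tree}

A vector $\vx=(\vy,\vz)$ of potentials on the vertices and faces \emph{induces} the change $(\Delta\vf,\Delta\vs)=(\mb_*\vz,\mb\vy)$. Its scaled coordinates $p_e,q_e$ are linear functions of the values of $\vx$ on the sites of $e$. For a region $H$ and a scalar step length $\tau$, define the \emph{energy}
\[
Q_H(\vx,\tau)=\sum_{e\in H}\Bigl((p_e-\tau v_e)^2+(q_e-\tau v_e)^2+2\tau^2v_e^2\Bigr).
\]
Note that $Q_H(\vx,0)=\sum_{e\in H}(p_e^2+q_e^2)$ is a Laplacian form on the graph of $H$. The term $2\tau^2v_e^2$ does not depend on $\vx$. It is there so that the inequality $p^2\le2(p-\tau v)^2+2\tau^2v^2$, and its counterpart for $q$, give
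\begin{equation}\label{eq:dominate}
Q_H(\vx,0)\le2\,Q_H(\vx,\tau).
\end{equation}
By \eqref{eq:duality}, the vectors $\vp$ and $\vq$ range independently over two orthogonally complementary subspaces of $\R^E$. Therefore
\begin{equation}\label{eq:min}
Q_E(\vx,1)=\norm{\vp+\vq-\vv}^2+3\norm{\vv}^2\qquad\text{and}\qquad\min_{\vx}Q_E(\vx,1)=3\norm{\vv}^2 .
\end{equation}
Shifting $\vy$ and $\vz$ by constants, we may take the minimizer to vanish on the pins.

\paragraph{Building a node.}
A \emph{message} for a node $H$ is a vector $\vxi=(\vx,\tau)\in\R^{\partial H}\times\R$. Each node stores a quadratic form on messages, its \emph{summary}
\[
\tQ_H(\vx,\tau)=\vx^\top\ms_H\vx-2\tau\,\vb_H^\top\vx+r_H\tau^2,
\]
where $\ms_H$ is a Laplacian on $\partial H$ with $\otilde(|\partial H|)$ edges. The procedure $\textsc{Build}(H)$ computes it as follows. At a leaf, set $\tQ_H=Q_H$, using the present reference values. At an internal node, write
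\[
\tQ_{D_1}+\tQ_{D_2}=\vx^\top\ml\vx-2\tau\,\vb^\top\vx+r\tau^2\qquad(\vx\in\R^{X_H}).
\]
Apply Theorem~\ref{thm:chol} to $\ml$ with $C=\partial H$ and $F=X_H\setminus\partial H$, obtaining $\mmu_H$ and $\ms_H$. Then complete the square: solve the triangular system $(\mmu_H^\top\vbeta_H)|_F=\vb|_F$ for $\vbeta_H$, and put $\vb_H=\vb-\mmu_H^\top\vbeta_H$ and $r_H=r-\norm{\vbeta_H}^2$. The vector $\vb_H$ is supported on $\partial H$, and
\begin{equation}\label{eq:square}
\norm{\mmu_H\vx-\tau\vbeta_H}^2+\tQ_H=\tQ_{D_1}+\tQ_{D_2}+\vx^\top(\mmu_H^\top\mmu_H+\ms_H-\ml)\,\vx .
\end{equation}

\paragraph{Splitting a message.}
To \emph{split} a message $(\vx,\tau)$ at an internal node $H$, extend $\vx$ from $\partial H$ to $X_H$ by solving $\mmu_H\vx=\tau\vbeta_H$, and form the messages $\vxi^{(i)}=(\vx|_{\partial D_i},\tau)$ for the children. Building and splitting at $H$, and evaluating the summaries of its children, all take $\otilde(k_H)$ time.

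The children share only sites of $X_H$. So splitting recursively down to the leaves assigns one value to every site touched by $H$. This defines a linear map $\ext_H$ from messages to pairs $(\vx,\tau)$, which is the identity at a leaf. Define the seminorm
\[
\norm{\vxi}_H=\sqrt{Q_H(\ext_H\vxi)} .
\]
It is used only in the analysis. Since $Q_H=Q_{D_1}+Q_{D_2}$, splitting obeys Pythagoras exactly:
\begin{equation}\label{eq:pythagoras}
\norm{\vxi}_H^2=\norm{\vxi^{(1)}}_{D_1}^2+\norm{\vxi^{(2)}}_{D_2}^2 .
\end{equation}

Call $H$ \emph{up to date} if every node in its subtree was built from the present summaries of its children or, for a leaf, from the present reference values.

\begin{lemma}[Accuracy of summaries]\label{lem:summary}
Suppose that $H$ is up to date and no call to Theorem~\ref{thm:chol} has failed. Then the call at $H$, if any, satisfied the hypothesis of that theorem. Moreover, for all messages $\vxi$, all potentials $\vx$ and all $\tau$,
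\[
0.98\norm{\vxi}_H^2\le\tQ_H(\vxi)\le1.02\norm{\vxi}_H^2
\qquad\text{and}\qquad
\tQ_H(\vx|_{\partial H},\tau)\le1.02\,Q_H(\vx,\tau).
\]
\end{lemma}

\begin{proof}
We use induction on the height of $H$; for a leaf there is nothing to prove. Suppose that some component of $\ml$ misses $\partial H$. Extend its indicator vector into both children, with $\tau=0$, to get $\vx\ne\vzero$. The lemma for the children gives $0.98\,Q_H(\vx,0)\le\vx^\top\ml\vx=0$. So $\vx$ is constant on each component of the graph of $H$. It vanishes on $\partial H$, which meets every component, and this is a contradiction. The hypothesis therefore holds.

Now define, summing over the internal nodes $A$ of the subtree of $H$,
\[
R_H(\vx,\tau)=\tQ_H(\vx|_{\partial H},\tau)+\sum_{A}\norm{\mmu_A\vx-\tau\vbeta_A}^2 .
\]
At a leaf $R_H=Q_H$. At an internal node, \eqref{eq:square} gives
\[
R_H=R_{D_1}+R_{D_2}+\vx^\top(\mmu_H^\top\mmu_H+\ms_H-\ml)\,\vx .
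\]
This has two consequences. First, $R_H-Q_H$ does not depend on $\tau$. Second, at $\tau=0$ the form $R_{D_1}+R_{D_2}$ is $\vx^\top\ml\vx$ plus a sum of squares, so $R_H(\vx,0)$ is within a factor $e^{\pm\eps}$ of it. Over all levels, $R_H(\vx,0)$ is within a factor $e^{\pm\eps\eta}$ of $Q_H(\vx,0)$, and $\eps\eta=1/200$. With \eqref{eq:dominate} we get
\[
|R_H(\vx,\tau)-Q_H(\vx,\tau)|=|R_H(\vx,0)-Q_H(\vx,0)|\le0.01\,Q_H(\vx,0)\le0.02\,Q_H(\vx,\tau).
\]
Finally, $\tQ_H(\vx|_{\partial H},\tau)\le R_H(\vx,\tau)$, with equality when $(\vx,\tau)=\ext_H\vxi$. Both claims follow.
\end{proof}

\section{Maintaining the implicit representation}\label{sec:lazy}

We now give the data structure of Theorem~\ref{thm:ds}. Each node $H$ holds a message $\vxi_H$, its \emph{buffer}. Let $(\Delta\vf^H,\Delta\vs^H)$ be the change induced on the edges of $H$ by the potentials in $\ext_H\vxi_H$. The current pair is defined by
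\begin{equation}\label{eq:rep}
f_e=\bar f_e+\sum_{H\ni e}\Delta f^H_e,\qquad s_e=\bar s_e+\sum_{H\ni e}\Delta s^H_e .
\end{equation}
Algorithm~\ref{alg:ds} is the whole data structure. Until the last paragraph of the section, we assume that no call to Theorem~\ref{thm:chol} fails and that the current pair stays positive.

\begin{algorithm}[ht]
\caption{Lazy nested dissection}\label{alg:ds}
\begin{algorithmic}[1]
\State \textsc{Initialize}$(\vf,\vs)$: set $(\of,\os)\gets(\vf,\vs)$, set all buffers to $\vzero$, and \textsc{Build} all nodes bottom-up.
\State \textsc{Norm}: return $\sigma=\sqrt{\tQ_E(\vzero,1)}$.
\State \textsc{Step}: set $\vxi_E\gets(\vzero,\delta/\sigma)$ and call $\textsc{Flush}(E)$.
\State \textsc{Exact}: evaluate \eqref{eq:rep} by splitting all buffers in one top-down pass.
\Statex
\Procedure{Flush}{$H$}
\State $\vxi\gets\vxi_H$ and $\vxi_H\gets\vzero$
\If{$H=\{e\}$ is a leaf}
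\State add the change induced by $\vxi$ to $(\bar f_e,\bar s_e)$
\Else
\State split $\vxi$, and add the two resulting messages to the buffers of the children
\For{each child $D$ of $H$}
\State \textbf{if} $\tQ_D(\vxi_D)\ge\delta^2$ \textbf{then} $\textsc{Flush}(D)$
\EndFor
\EndIf
\State $\textsc{Build}(H)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and cost of flushing}

Everything rests on one observation: \emph{the data at a node change only during a flush of that node, when its own buffer and those of all its ancestors are empty.}

\begin{lemma}[Invariants]\label{lem:invariant}
The call $\textsc{Flush}(E)$ does not change the current pair. If it flushes the leaf $\{e\}$, it sets $(\bar f_e,\bar s_e)$ to $(f_e,s_e)$. Between steps, every node $H$ is up to date and satisfies $\tQ_H(\vxi_H)<\delta^2$.
\end{lemma}

\begin{proof}
Moving a buffer into the children, or into the reference pair, preserves \eqref{eq:rep} by linearity. The call $\textsc{Build}(H)$ affects $\ext_A$ only when $A$ is $H$ or an ancestor of $H$. Those buffers are empty, so it also preserves \eqref{eq:rep}. Once the leaf $\{e\}$ has been emptied, both sums in \eqref{eq:rep} vanish, which gives the second claim.

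The last claim holds initially, and each step preserves it. A flushed node ends with an empty buffer and is rebuilt after its children. A node that is not flushed has an unchanged subtree, and its buffer either received nothing or was tested and found below the threshold.
\end{proof}

\begin{lemma}[Number of flushes]\label{lem:flushes}
Let $N_H$ be the number of times $H$ is flushed in at most $T$ steps. Then $\sum_HN_H^2\le16\eta T^2$.
\end{lemma}

\begin{proof}
Let $I_H$ be the sum of $\norm{\vxi}_H$ over all messages $\vxi$ added to the buffer of $H$, each measured on arrival. Let $\rho_1,\dots,\rho_{N_H}$ be the seminorms of the buffer at the starts of the flushes of $H$. The seminorm $\norm{\cdot}_H$ does not change between flushes of $H$, so the triangle inequality gives $\sum_j\rho_j\le I_H$. A flushed buffer has $\tQ_H(\vxi_H)\ge\delta^2$, with equality at the root. By Lemma~\ref{lem:summary}, each $\rho_j$ is at least $\delta/2$, and each message at the root has seminorm at most $2\delta$. Hence
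\[
N_H\le2I_H/\delta\qquad\text{and}\qquad I_E\le2\delta T .
\]

Let $H$ be internal. Its $j$-th flush sends one message to each child. By \eqref{eq:pythagoras}, their two seminorms form a vector in $\R^2$ of length $\rho_j$. These vectors sum to $(I_{D_1},I_{D_2})$, so the triangle inequality in $\R^2$ gives
\[
I_{D_1}^2+I_{D_2}^2\le\Bigl(\sum_j\rho_j\Bigr)^2\le I_H^2 .
\]
Thus on each level $\sum I_H^2\le I_E^2$, and so $\sum N_H^2\le16T^2$. There are at most $\eta$ levels.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ds}}

\begin{proof}
\emph{Direction.} Let $(\vx,1)=\ext_E(\vzero,1)$. Combine \eqref{eq:min} with Lemma~\ref{lem:summary}, applying the last inequality of that lemma to a minimizer that vanishes on the pins. This gives
\[
0.98\cdot3\norm{\vv}^2\le0.98\,Q_E(\vx,1)\le\sigma^2\le1.02\cdot3\norm{\vv}^2 .
\]
Hence $\norm{\vv}\le\sigma\le2\norm{\vv}$ and $Q_E(\vx,1)\le3.5\norm{\vv}^2$. Let $\vp,\vq$ be the scaled coordinates induced by $\vx$. Expanding the squares gives $Q_E(\vx,1)\ge4\norm{\vv}^2-2\vv^\top(\vp+\vq)$, so $\vv^\top(\vp+\vq)\ge\norm{\vv}^2/4$.

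By \eqref{eq:rep} and Lemma~\ref{lem:invariant}, \textsc{Step} adds to the current pair exactly the change induced by $(\delta/\sigma)\vx$. This change lies in $\range(\mb_*)\times\range(\mb)$, and for it the inner product with $\vv$ is at least $(\delta/\sigma)\norm{\vv}^2/4\ge\delta\norm{\vv}/8$.

\emph{Size and staleness.} Suppose that $\tQ_H(\vxi)\le\delta^2$. By \eqref{eq:dominate} and Lemma~\ref{lem:summary}, the change induced by $\ext_H\vxi$ satisfies
\[
\sum_{e\in H}(p_e^2+q_e^2)\le2\norm{\vxi}_H^2\le4\delta^2 .
\]
Applied to the message $(\vzero,\delta/\sigma)$ at the root, this gives $\norm{\vp},\norm{\vq}\le2\delta$ for the step. Applied to the at most $\eta$ buffers in \eqref{eq:rep}, it gives (ii). Property (i) is part of Lemma~\ref{lem:invariant}.

\emph{Running time.} A flush of $H$ costs $\otilde(k_H)$, not counting recursive calls. \textsc{Initialize} and \textsc{Exact} cost $\otilde(m+\sum_Hk_H)=\otilde(m)$. By Cauchy--Schwarz and Lemmas~\ref{lem:tree} and~\ref{lem:flushes},
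\[
\sum_HN_Hk_H\le\Bigl(\sum_HN_H^2\Bigr)^{1/2}\Bigl(\sum_Hk_H^2\Bigr)^{1/2}=O(\eta^2\,T\sqrt m).
\]

\emph{Success probability.} The tree has fewer than $m$ internal nodes, so there are at most $m(T+1)$ calls to Theorem~\ref{thm:chol}. Each uses fresh randomness. If all earlier calls succeeded, then its input is valid by Lemma~\ref{lem:summary}, and it fails with conditional probability at most $\gamma$. So all calls succeed with probability at least $1-m(T+1)\gamma=1/2$.
\end{proof}

\end{document}
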